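\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\xtr}{\xrightarrow}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\up}[1]{{\uparrow_{#1}}}
\newcommand{\down}[1]{{\downarrow_{#1}}}
\newcommand{\pend}{\vartriangleleft}

\title{Mediated Quotienting of Alternating B\"uchi Automata\\ Beyond Delayed Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mediated equivalence combines a forward and a backward simulation into a relation by which an alternating B\"uchi automaton can be quotiented. It is known to preserve the language when both simulations are direct, and Hol\'ik's thesis asks whether delayed or fair simulation can be used instead. We show that the literal substitution fails in both cases, and we determine how far the acceptance requirements can be relaxed. We introduce \emph{lenient} simulations, in which a visit to an accepting state may remain unanswered forever unless the play settles in pairs of equivalent states. Mediated equivalence built from a lenient forward and a lenient backward simulation preserves the language. This covers delayed simulation in both directions and a fragment of fair simulation that is strictly larger than delayed simulation. Within a natural class of winning conditions, ours are exactly the weakest for which the theorem holds. The relations are computable in polynomial time, and they reduce to a constant size automata on which the earlier relations leave linearly many states.
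\end{abstract}

\noindent\textbf{Keywords.} Alternating B\"uchi automata, simulation, delayed simulation, fair simulation, mediated preorder, quotienting.

\section{Introduction}

Alternating B\"uchi automata (ABA) arise as an intermediate step in translating temporal logic and in complementing B\"uchi automata. Removing alternation is exponential, so it pays to make them small first. The usual way is to merge states that are equivalent under a relation computable in polynomial time.

Forward simulations are the standard source of such relations. They differ in how a visit to an accepting state has to be answered. \emph{Direct} simulation wants an answer at once, \emph{delayed} simulation wants it eventually, and \emph{fair} simulation \cite{HKR02} only wants infinitely many answers to infinitely many visits. Etessami, Wilke, and Schuller \cite{EWS05} proved that nondeterministic automata can be quotiented by delayed simulation but not by fair simulation. Fritz and Wilke \cite{FW05} extended delayed simulation quotients to alternating automata.

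Later work enlarged delayed simulation by giving the simulating player several pebbles \cite{Ete02,CM10} or the whole input word in advance \cite{Cle11}. These relations still require an answer to every visit. Fair simulation has been used by testing each proposed merge afterwards \cite{GBS02} and for pruning transitions \cite{CM19}.

Mediated equivalence is a different way to obtain a coarser relation. It is a central contribution of Hol\'ik's thesis \cite{Hol10}, and its ABA version is joint work with Abdulla, Chen, and Vojnar \cite{ACHV14}. A forward simulation is combined with a backward simulation, although the latter cannot be used for quotienting alone. The main theorem on this construction \cite[Chapter~6]{Hol10} states that the language is preserved, provided that both simulations are direct and that no transition leads to two forward equivalent states.

For nondeterministic automata, Clemente's proxy simulations \cite{Cle11} combine a delayed forward game with jumps along direct backward simulation. To our knowledge, the corresponding question for alternating automata has remained open.

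\subsection{Goals of the Paper}

The thesis proposes to base mediated equivalence on delayed or fair simulation \cite[Chapters~6 and~7]{Hol10}. Our goal is to settle this proposal by finding the weakest acceptance requirements under which its theorem remains true.

\subsection{An Overview of the Results}

\paragraph{Language Preservation.}
Call a pair of states \emph{tight} if each simulates the other. A lenient simulation excuses an unanswered visit whenever the play contains infinitely many pairs that are not tight. In the forward direction, the play must also be fair. Theorem~\ref{thm:main} shows that the mediated preorder of two lenient simulations preserves the language of every ABA. The theorem of \cite{Hol10} is a special case.

\paragraph{Optimality.}
Substituting delayed simulation into the original definition is unsound (Example~\ref{ex:literal}). Our backward game repairs this by one additional kind of move. Theorem~\ref{thm:optimal} then characterises the admissible winning conditions for which the language is preserved. They are exactly those that imply ours. In particular, full fair simulation cannot be used.

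\paragraph{Computation and Reduction Power.}
The relations are obtained from parity games with at most four priorities (Theorem~\ref{thm:compute}). Already on nondeterministic automata, each of the two relaxations can merge linearly many states that the earlier quotients keep apart (Examples~\ref{ex:forward} and~\ref{ex:backward}).

\subsection{Plan of the Paper}

Section~\ref{sec:defs} fixes notation and Section~\ref{sec:sim} defines the simulations. Section~\ref{sec:mediated} proves language preservation and Section~\ref{sec:optimal} proves optimality. Section~\ref{sec:compute} gives the algorithm and the examples, and Section~\ref{sec:conclusion} concludes.

\section{Basic Definitions}\label{sec:defs}

An \emph{alternating B\"uchi automaton} $\A=(\Sigma,Q,\iota,\delta,\alpha)$ has a finite alphabet $\Sigma$, a set $Q$ of $n$ states, an initial state $\iota$, and accepting states $\alpha\subseteq Q$. Each $\delta(q,a)$ is a set of nonempty subsets of $Q$, and we write $q\xtr aP$ for $P\in\delta(q,a)$. We abbreviate $q\xtr a\{p\}$ to $q\xtr ap$. For $U\subseteq Q$, put
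\[
\pre_a(U)=\{q\mid q\xtr aP\text{ for some }P\subseteq U\}.
\]

A \emph{run} from $q$ on $w=w_0w_1\ldots\in\Sigma^\omega$ is a tree labelled by states, with $q$ at the root. Each node at depth $t$ with label $p$ has one child for every element of some $P$ with $p\xtr{w_t}P$. The run is \emph{accepting} if every branch meets $\alpha$ infinitely often. The language $\Lang(\A)$ consists of the words that have an accepting run from $\iota$.

For a preorder $\preceq_X$ on $Q$, we denote the upward and the downward closure of $U$ by $\up XU$ and $\down XU$. A set is \emph{$X$-closed} if it is upward closed.

Let $\preceq$ be a preorder and let ${\equiv}={\preceq}\cap{\preceq^{-1}}$. The \emph{quotient} $\A/{\equiv}$ has the classes of $\equiv$ as states. It has the images of all transitions of $\A$, and a class is accepting if it meets $\alpha$. As in \cite{Hol10}, we work with the \emph{extended automaton} $\A^+=(\Sigma,Q,\iota,\delta^+,\alpha^+)$, where
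\[
\delta^+(r,a)=\bigcup_{q\preceq r}\delta(q,a),\qquad
\alpha^+=\{r\mid r\equiv f\text{ for some }f\in\alpha\}.
\]

\begin{lemma}\label{lem:sandwich}
$\Lang(\A)\subseteq\Lang(\A/{\equiv})\subseteq\Lang(\A^+)$.
\end{lemma}

\begin{proof}
An accepting run of $\A$ gives one of the quotient if we keep, at every node, one child from each class that occurs and replace states by classes.

Given an accepting run of the quotient, we build a run of $\A^+$ from the root. The transition taken at the class of a state $r$ is the image of some $q\xtr aP$ with $q\equiv r$. Thus $P\in\delta^+(r,a)$, and each $p\in P$ can follow the subtree of its class. Members of accepting classes lie in $\alpha^+$.
\end{proof}

\section{Simulation Relations}\label{sec:sim}

We define both simulations by games between Spoiler (he) and Duplicator (she). A game is played over a preorder $\sqsubseteq$ on $Q$, called the \emph{arena}. Its \emph{positions} are the pairs $(p,r)$ with $p\sqsubseteq r$, and Duplicator must end each round in a position. A position is \emph{tight} if also $r\sqsubseteq p$. A player who cannot move loses.

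In a play $(p_0,r_0)(p_1,r_1)\ldots$, every index $i$ with $p_i\in\alpha$ raises an \emph{obligation}. The obligation is \emph{met} at the first $j\geq i$ with $r_j\in\alpha$, and it is \emph{pending} from $i$ until just before $j$. If there is no such $j$, it is pending forever. An infinite play is
\begin{itemize}
\item \emph{delayed} if all its obligations are met;
\item \emph{fair} if $p_i\in\alpha$ for finitely many $i$ or $r_i\in\alpha$ for infinitely many $i$;
\item \emph{lenient} if it is delayed or infinitely many of its positions are not tight.
\end{itemize}

\paragraph{Forward Simulation.}
In a round from $(p,r)$, Spoiler picks a transition $p\xtr aP$ and Duplicator picks $r\xtr aR$. Then Spoiler picks $r'\in R$, Duplicator picks $p'\in P$, and the next position is $(p',r')$. Duplicator wins an infinite play if it is fair and lenient. A preorder $\preceq_F$ is a \emph{lenient forward simulation} if she wins this game over the arena $\preceq_F$ from every position.

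In the arena $Q\times Q$, the positions from which she can force delayed or fair plays form the usual delayed and fair simulation, respectively. Delayed plays are fair and lenient, so direct and delayed simulation preorders are lenient forward simulations.

If $\preceq_F$ is a lenient forward simulation, then Duplicator's winning answer to $p\xtr aP$ satisfies $R\subseteq\up FP$. Hence
\begin{equation}\label{eq:closed}
\pre_a(U)\text{ is $F$-closed whenever $U$ is $F$-closed.}
\end{equation}

\paragraph{Backward Simulation.}
Fix a lenient forward simulation $\preceq_F$ and write $[p]$ for the class of $p$ under ${\preceq_F}\cap{\preceq_F^{-1}}$. An arena of the backward game must satisfy $\iota\sqsubseteq r\Rightarrow r=\iota$. At a position $(p,r)$, Spoiler makes one of the following moves.
\begin{description}
\item[Step.] He picks $q\xtr aP$ with $p\in P$. Duplicator picks $s\xtr aR$ with $r\in R$ and $R\setminus[r]\subseteq\up F(P\setminus[p])$. The next position is $(q,s)$.
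\item[Lift.] If $p\in\alpha$, he may pick $p'\notin\alpha$ with $p\preceq_Fp'$. Duplicator may stay at $r'=r$. If $r\in\alpha$, she may instead pick $r'\notin\alpha$ with $r\preceq_Fr'$. The next position is $(p',r')$.
\end{description}
Duplicator wins an infinite play if it is lenient. No fairness is required. A preorder $\preceq_B$ is a \emph{lenient backward simulation parametrised by $\preceq_F$} if she wins over the arena $\preceq_B$ from every position. We will repeatedly use that her answer to a step satisfies
\begin{equation}\label{eq:answer}
R\subseteq\up F\{r\}\cup\up F(P\setminus[p]).
\end{equation}

If $\preceq_F$ is direct, then $\alpha$ is $F$-closed and there are no lifts. If, moreover, no transition leads to two forward equivalent states, then $P\setminus[p]=P\setminus\{p\}$, and a step is the transition clause of \cite{Hol10}. The simulation preorders in the theorem of \cite{Hol10} are therefore lenient. Removing the whole class $[p]$ is what allows us to omit its hypothesis on transitions.

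\subsection{Strategies and Their Composition}

Consider either game over an arena $\sqsubseteq$. Write $p\preceq r$ if Duplicator wins from $(p,r)$. Write $p\pend r$ if she wins even when an additional obligation is raised at the first position. Clearly ${\pend}\subseteq{\preceq}$.

\begin{lemma}\label{lem:strategy}
The relations $\preceq$ and $\pend$ are computable in polynomial time. Duplicator has a strategy that wins in all these cases and whose plays have the following properties.
\begin{enumerate}[(i)]
\item Every position is in $\preceq$. A position that immediately follows one with a pending obligation is in $\pend$.
\item Among any $n^2+1$ consecutive positions with a pending obligation, at least one is not tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend each position by a bit saying whether an obligation is pending. A play is delayed iff this bit is $0$ infinitely often. Assign to $(p,r)$ the first applicable priority:
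\begin{itemize}
\item $4$ if the bit is $0$;
\item $3$ if $p\in\alpha$ and the game is the forward one;
\item $2$ if the position is not tight;
\item $1$ otherwise.
\end{itemize}
Intermediate vertices of a round get priority $0$. Duplicator wins iff the largest priority seen infinitely often is even. This is a parity game of polynomial size with a bounded number of priorities. Such a game is solvable in polynomial time \cite{Jur00}, and a single positional strategy wins from all winning vertices \cite{EJ91}.

This strategy visits only winning vertices, and dropping an obligation cannot harm Duplicator. This gives (i). If (ii) failed, a vertex would repeat within a segment of tight positions with a pending obligation. Spoiler could repeat this cycle forever, and the resulting play would not be lenient.
\end{proof}

\begin{lemma}\label{lem:compose}
The relation $\preceq$ is a preorder and a lenient simulation. If $p\preceq p'\pend r'\preceq r$, then $p\pend r$.
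\end{lemma}

\begin{proof}
From $(p,p)$, Duplicator copies the moves of Spoiler. Suppose now that she wins from $(p,s)$ and from $(s,r)$. She plays from $(p,r)$ by running both games and using her answers in one as the moves of Spoiler in the other.

In the forward game, transitions are passed from the first game to the second, and the chosen successors are passed back. In the backward game, steps and lifts are passed from the first game to the second. If she stays in the first game, the second game makes no move and she stays in the combined game too. All these moves are legal, as $\sqsubseteq$ and $\preceq_F$ are transitive. A lift cannot follow a lift, so an infinite combined play has two infinite component plays.

If both components are fair, so is the combined play. Whenever a component position is not tight, neither is the combined position. Hence either the combined play has infinitely many positions that are not tight, or both components are delayed. In the latter case, an obligation is passed through the middle state and is met. The same holds for an additional initial obligation that is won in one of the components. This proves transitivity and the claim about $\pend$.

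Finally, the strategy of Lemma~\ref{lem:strategy} stays in $\preceq$, and a position that is not tight for $\sqsubseteq$ is not tight for $\preceq$. So the strategy also wins over the arena $\preceq$.
\end{proof}

\section{Mediated Equivalence and Quotienting}\label{sec:mediated}

In this section, $\preceq_F$ is a lenient forward simulation and $\preceq_B$ is a lenient backward simulation parametrised by it. The symbol $\pend$ refers to the backward game over $\preceq_B$.

\subsection{The Notion and the Role of Lifts}

The \emph{mediated preorder} is given by
\[
q\preceq_Mr\iff\text{for every $r'$ with $r\preceq_Fr'$, there is $s$ with $q\preceq_Fs$ and $r'\preceq_Bs$.}
\]
The state $s$ is a \emph{mediator}. Taking $s=r'$ shows that ${\preceq_F}\subseteq{\preceq_M}$. Applying the definition twice, the second time to the first mediator, shows transitivity. Every preorder between $\preceq_F$ and ${\preceq_F}\circ{\preceq_B^{-1}}$ is contained in $\preceq_M$, so this is the combination used in \cite{Hol10}. Taking $r'=r$, we see that
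\begin{equation}\label{eq:mediator}
\up MU\subseteq\down BU\quad\text{for every $F$-closed set $U$.}
\end{equation}

Unless $\preceq_F$ is direct, a nonaccepting state may simulate an accepting one. Backward simulation has to take such states into account, and this is the purpose of lifts.

\begin{example}[delayed simulation cannot be substituted literally]\label{ex:literal}
Let $Q=\{\iota,f,g,q\}$ and $\alpha=\{\iota,f,g\}$, with the transitions
\[
\iota\xtr cf,\quad \iota\xtr cg,\quad g\xtr aq,\quad q\xtr aq,\quad f\xtr b\iota,\quad g\xtr b\iota,\quad q\xtr b\iota.
\]
Delayed simulation orders $f$, $q$, and $g$ in this strictly increasing order and relates none of them to $\iota$. In the backward simulation of \cite{Hol10}, which has no lifts, $g$ simulates $f$. Hence $q\preceq_Mf$, with the mediators $g$, $q$, and $g$ for $r'=f$, $q$, and $g$. Also $f\preceq_Mq$, because $f\preceq_Fq$. The class of $f$ and $q$ is accepting and has a loop under $a$. So the quotient accepts $ca^\omega$, while $\A$ does not.

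In our game, Spoiler wins from $(f,g)$. He lifts $f$ to $q$ and then takes a step under $a$, which $g$ cannot answer.\qed
\end{example}

\subsection{Quotienting by Mediated Equivalence Preserves the Language}

Let $\A^+$ be the automaton extended according to $\preceq_M$.

\begin{theorem}\label{thm:main}
For every ABA $\A$, every lenient forward simulation $\preceq_F$, and every lenient backward simulation $\preceq_B$ parametrised by $\preceq_F$, it holds that $\Lang(\A^+)=\Lang(\A)$.
\end{theorem}

Fix a word $w\in\Lang(\A^+)$ and write $\pre_t$ for $\pre_{w_t}$. These operators always refer to the transitions of $\A$. For a sequence $Y=(Y_t)_{t\geq0}$ of $F$-closed sets, define
\begin{equation}\label{eq:attractor}
X^0_t=\up F(\alpha\cap Y_t),\qquad X^{k+1}_t=X^0_t\cup\pre_t(X^k_{t+1}),\qquad X_t=\bigcup_{k\geq0}X^k_t.
\end{equation}
By \eqref{eq:closed}, these sets are $F$-closed. They increase with $k$, and $\pre_t(X_{t+1})\subseteq X_t$. The forward half of the proof turns a suitable sequence $Y$ into an accepting run of $\A$. The backward half finds such a sequence.

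\paragraph{The Forward Half.}
We use a growing chain of simulation games, as in the proofs for delayed simulation \cite{EWS05,Cle11}. The new point is that some games of the chain may leave an obligation unmet, but only finitely many of them can.

\begin{lemma}\label{lem:forward}
If $Y_t\subseteq\pre_t(Y_{t+1})$ and $Y_t=X_t$ for all $t$, then $\A$ accepts $w$ from every state of $Y_0$.
\end{lemma}

\begin{proof}
The \emph{rank} of $u\in Y_t$ is the least $k$ with $u\in X^k_t$. We build a run in which each node at depth $t$ carries a chain $u_0\succeq_Fu_1\succeq_F\dots\succeq_Fu_h$ of states of $Y_t$. The label of the node is $u_0$. The pair $(u_{j+1},u_j)$ is the current position of the \emph{$j$th play} of the forward game, in which Duplicator follows the strategy of Lemma~\ref{lem:strategy}. The root carries only the given state of $Y_0$.

A node is expanded as follows. If $u_h$ has positive rank, it takes a transition under $w_t$ to states of $Y_{t+1}$ of smaller rank. Otherwise, we append to the chain a state $u_{h+1}\in\alpha\cap Y_t$ with $u_{h+1}\preceq_Fu_h$ and start a new play at $(u_{h+1},u_h)$. The appended state takes any transition under $w_t$ into $Y_{t+1}$.

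The answers of Duplicator now determine transitions of all other states of the chain, ending with $u_0\xtr{w_t}P_0$. For each $u_0'\in P_0$, we let Spoiler pick $u_0'$ in the $0$th play. Her answer $u_1'$ is his pick in the next play, and so on. This gives the chain of the child $u_0'$. Its last state is in $Y_{t+1}$, hence all its states are.

Consider a branch of this run. Ranks cannot decrease forever, so infinitely many states are appended. We obtain sequences $u_j(t)$, $t\geq t_j$, for all $j$, where $t_j\to\infty$ and $u_j(t_j)\in\alpha$ for $j\geq1$.

We claim that fewer than $n(n^2+1)$ of the plays have an unmet obligation. Otherwise, take that many of them, and take $n^2+1$ consecutive times after their unmet obligations have been raised. By Lemma~\ref{lem:strategy}(ii), each of these plays is not tight at one of these times. Thus $n$ of them are not tight at the same time. The chain then contains $n+1$ pairwise inequivalent states, which is impossible.

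Choose $J$ such that all plays from the $J$th on are delayed. For $j>J$, the visit of $u_j$ to $\alpha$ at time $t_j$ is passed on to $u_{j-1},\dots,u_J$. So $u_J$ visits $\alpha$ at some time $t\geq t_j$, and therefore infinitely often. The remaining plays are fair, so the same holds for $u_{J-1},\dots,u_0$. The branch is accepting.
\end{proof}

\paragraph{Replacing Successors.}
The next lemma is a version for sets of the replacement of minimal branches in \cite{Hol10}.

\begin{lemma}\label{lem:replace}
Let $U$ and $V$ be $F$-closed, and let $q\in\pre_a(V)$. There is a transition $q'\xtr aP$ with $q\preceq_Bq'$ and $P\subseteq U\cup V$ such that either $P\subseteq U$ or $P\not\subseteq\down BU$. In particular, $V\subseteq\down BU$ implies $\pre_a(V)\subseteq\down B\pre_a(U)$.
\end{lemma}

\begin{proof}
Among the transitions $q'\xtr aP$ with $q\preceq_Bq'$ and $P\subseteq U\cup V$, choose one for which $(\up FP)\setminus U$ is smallest. Suppose that $P\not\subseteq U$ and $P\subseteq\down BU$. Let $p$ be $\preceq_F$-minimal in $P\setminus U$, and let $p\preceq_Bu\in U$. Since $U$ is $F$-closed, $p$ is minimal in the whole of $P$.

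At the position $(p,u)$, Duplicator answers the step $q'\xtr aP$ by some $s\xtr aR$ with $q'\preceq_Bs$. By \eqref{eq:answer},
\[
\up FR\subseteq U\cup\up F(P\setminus[p])\subseteq U\cup V,
\]
and the middle set does not contain $p$. Hence $(\up FR)\setminus U$ is a proper subset of $(\up FP)\setminus U$, a contradiction.
\end{proof}

\paragraph{A Minimal Support.}
Let $W_t$ be the set of states from which $\A^+$ accepts $w_tw_{t+1}\ldots$. By the definition of $\delta^+$,
\begin{equation}\label{eq:W}
W_t=\up M\pre_t(W_{t+1}).
\end{equation}
So $W_t$ is $M$-closed, and hence $F$-closed. Call a sequence $Y$ of $F$-closed sets a \emph{support} if, for all $t$,
\[
Y_t\subseteq W_t\subseteq\down BY_t\qquad\text{and}\qquad\pre_t(Y_{t+1})\subseteq Y_t.
\]
The sequence $W$ is a support. The pointwise intersection of a chain of supports is a support too. Indeed, as $Q$ is finite, for each $t$ it agrees at $t$ and $t+1$ with a member of the chain. By Zorn's lemma, there is a minimal support. We fix one, call it $Y$, and define $X$ from it by \eqref{eq:attractor}. Note that $\alpha\cap Y_t\subseteq X_t\subseteq Y_t$.

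\begin{lemma}\label{lem:fixpoint}
$Y_t=\pre_t(Y_{t+1})$ for all $t$.
\end{lemma}

\begin{proof}
The sets $Y'_t=\pre_t(Y_{t+1})\subseteq Y_t$ are $F$-closed and satisfy $\pre_t(Y'_{t+1})\subseteq Y'_t$. By \eqref{eq:W}, \eqref{eq:closed}, \eqref{eq:mediator}, and Lemma~\ref{lem:replace},
\[
W_t\subseteq\down B\pre_t(W_{t+1})\subseteq\down BY'_t.
\]
Thus $Y'$ is a support, and $Y'=Y$ by minimality.
\end{proof}

\paragraph{The Backward Half.}
When jumps are removed from a run of $\A^+$, its visits to accepting states move towards the root. The next lemma says that a visit is either realised or survives as an obligation.

\begin{lemma}\label{lem:debt}
If $z\in W_t$, then $z\in\down BX_t$ or $z\pend y$ for some $y\in Y_t$.
\end{lemma}

\begin{proof}
Let $G_t$ be the set of states that satisfy one of the two alternatives. By Lemma~\ref{lem:compose}, $G_t$ is downward closed under $\preceq_B$. By \eqref{eq:mediator}, if it contains an $F$-closed set $U$, then it contains $\up MU$. Define $M$-closed subsets of $W_t$ by
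\[
Z^0_t=\up M(\alpha\cap W_t),\qquad Z^{k+1}_t=Z^0_t\cup\up M\pre_t(Z^k_{t+1}).
\]
We have $\alpha^+\cap W_t\subseteq Z^0_t$. By K\"onig's lemma, all branches of an accepting run of $\A^+$ meet $\alpha^+$ within a bounded number of steps. Hence $W_t=\bigcup_kZ^k_t$. We prove that $Z^k_t\subseteq G_t$ for all $t$ by induction on $k$.

\emph{Base case.} It suffices to show that $z\in G_t$ whenever $f\preceq_Fz$ and $f\in\alpha\cap W_t$. If $z\in\alpha$, we may take $f=z$. Choose $y\in Y_t$ with $f\preceq_By$. If $z=f$, put $y'=y$. Otherwise, let $y'$ be Duplicator's answer to the lift from $f$ to $z$ at $(f,y)$. In both cases $z\preceq_By'$ and $y\preceq_Fy'$.

If $y\in\alpha$, then $y'\in X^0_t$. If $y\notin\alpha$, then $y'=y$ and the obligation raised by $f$ is still pending, so $z\pend y$.

\emph{Induction step.} It suffices to show that every $q\in\pre_t(Z^k_{t+1})$ is in $G_t$. Apply Lemma~\ref{lem:replace} with $U=X_{t+1}$ and $V=Z^k_{t+1}$. We get $q'\xtr{w_t}P\subseteq W_{t+1}$ with $q\preceq_Bq'$. If $P\subseteq X_{t+1}$, then $q'\in X_t$ and we are done.

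Otherwise, some $p\in P$ lies outside $\down BX_{t+1}$, and thus in $Z^k_{t+1}$. By the induction hypothesis, $p\pend y$ for some $y\in Y_{t+1}$. Here $y\notin\alpha$, since otherwise $p\in\down BX_{t+1}$. Let $s\xtr{w_t}R$ be Duplicator's answer to the step $q'\xtr{w_t}P$ at $(p,y)$, with the obligation pending. Then $q'\pend s$. By \eqref{eq:answer}, $R\subseteq W_{t+1}$, so $s\in W_t$ and $s\preceq_By'$ for some $y'\in Y_t$. Lemma~\ref{lem:compose} yields $q\pend y'$.
\end{proof}

An obligation may remain unmet while the play is not tight. We exclude this by playing among maximal states.

\begin{lemma}\label{lem:cover}
$Y_t\subseteq\down BX_t$ for all $t$.
\end{lemma}

\begin{proof}
Call $y$ \emph{critical at $j$} if it is $\preceq_B$-maximal in $Y_j$ and $y\notin\down BX_j$. Every state of $Y_j\setminus\down BX_j$ is below a critical one. If $y_j$ is critical at $j$, then the states of
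\[
C_j=\{y\in Y_j\mid y_j\preceq_By\}
\]
are all $\preceq_B$-equivalent, and none of them is accepting.

Suppose that the lemma fails at $t$, and choose $y_t$ critical at $t$. We construct critical states $y_{t+1},y_{t+2},\ldots$ such that
\begin{equation}\label{eq:path}
\text{every $y\in C_{j+1}$ has a transition $q\xtr{w_j}P$ with $q\in C_j$ and $y\in P\subseteq Y_{j+1}$.}
\end{equation}
Given $y_j$, Lemma~\ref{lem:fixpoint} allows us to apply Lemma~\ref{lem:replace} to it with $U=X_{j+1}$ and $V=Y_{j+1}$. We get $q'\xtr{w_j}P'\subseteq Y_{j+1}$ with $y_j\preceq_Bq'$. As $y_j\notin\down BX_j$, we have $P'\not\subseteq X_{j+1}$. So some $p\in P'$ lies outside $\down BX_{j+1}$. Let $y_{j+1}$ be a critical state above $p$.

For $y\in C_{j+1}$, let $q\xtr{w_j}P$ be Duplicator's answer to the step $q'\xtr{w_j}P'$ at $(p,y)$. Then $y\in P$, and $P\subseteq Y_{j+1}$ by \eqref{eq:answer}. Hence $q\in Y_j$ and $y_j\preceq_Bq$. This proves \eqref{eq:path}.

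Put $N=t+n^2$. By Lemma~\ref{lem:debt}, $y_N\pend r$ for some $r\in Y_N$, and then $r\in C_N$. Play from $(y_N,r)$ with an initial obligation against the strategy of Lemma~\ref{lem:strategy}. At a position in $C_{j+1}\times C_{j+1}$, Spoiler takes the step given by \eqref{eq:path}. By \eqref{eq:answer}, the successors in Duplicator's answer lie in $Y_{j+1}$. So its source lies in $Y_j$ and, being above Spoiler's new state, in $C_j$.

The play thus passes through $C_j\times C_j$ for $j=N,N-1,\dots,t$. These $n^2+1$ positions are tight, and the obligation is pending at all of them. This contradicts Lemma~\ref{lem:strategy}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inclusion $\Lang(\A)\subseteq\Lang(\A^+)$ is clear. For the converse, let $w$, $W$, $Y$, and $X$ be as above. By Lemma~\ref{lem:cover}, $W_t\subseteq\down BY_t\subseteq\down BX_t$. Since also $X_t\subseteq Y_t$ and $\pre_t(X_{t+1})\subseteq X_t$, the sequence $X$ is a support. By minimality, $X=Y$. Lemmas~\ref{lem:fixpoint} and~\ref{lem:forward} now show that $\A$ accepts $w$ from every state of $Y_0$. Finally, $\iota\in W_0\subseteq\down BY_0$, and only $\iota$ backward simulates $\iota$. Hence $\iota\in Y_0$.
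\end{proof}

\begin{corollary}
Quotienting by ${\preceq_M}\cap{\preceq_M^{-1}}$ preserves the language. So does quotienting by the equivalence of any lenient forward simulation.
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:sandwich}. For the second claim, let $\preceq_B$ be the identity. Then ${\preceq_M}={\preceq_F}$.
\end{proof}

\section{Optimality of the Winning Conditions}\label{sec:optimal}

The \emph{trace} of an infinite play is the sequence of triples of bits $(x_i,y_i,z_i)$ that record whether $p_i\in\alpha$, whether $r_i\in\alpha$, and whether the position is tight. A \emph{winning condition} is an $\omega$-regular set of traces. We call it \emph{admissible} if
\begin{enumerate}[(a)]
\item it contains all delayed traces and is closed under taking suffixes;
\item it is closed under changing any number of the bits $x_i$ and $z_i$ from $1$ to $0$;
\item it is closed under changing finitely many of the bits $z_i$ arbitrarily.
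\end{enumerate}
The delayed, fair, and lenient conditions are admissible, and so are their intersections. A pair $(\mathcal C_F,\mathcal C_B)$ of winning conditions is \emph{sound} if Theorem~\ref{thm:main} holds when they are used in the forward and the backward game, respectively.

\begin{theorem}\label{thm:optimal}
A pair $(\mathcal C_F,\mathcal C_B)$ of admissible conditions is sound if and only if every trace in $\mathcal C_F$ is fair and lenient and every trace in $\mathcal C_B$ is lenient.
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:main}. For necessity, we give three automata over the single letter $a$. Each has an empty language, while its extension accepts $a^\omega$. By (a), the identity is a simulation for both conditions.

Suppose first that an admissible condition contains a trace that is not lenient. Take the suffix starting at an unmet obligation, erase all later obligations, and make the finitely many non-tight positions tight. This shows that the condition contains
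\[
\pi=(1,0,1)\,(0,0,1)^\omega.
\]

\emph{Case $\pi\in\mathcal C_F$.} Take the transitions $q\xtr aq$ and $f\xtr aq$, with $q$ initial and only $f$ accepting. Let $\preceq_F$ be the full relation and $\preceq_B$ the identity. The forward play from $(f,q)$ has the trace $\pi$, and all other plays are delayed. The states $f$ and $q$ are mediated equivalent, so even the quotient accepts $a^\omega$.

\emph{Case $\pi\in\mathcal C_B$.} Take the transitions $\iota\xtr aq$, $\iota\xtr af$, $q\xtr aq$, and $q\xtr af$, with only $f$ accepting. Let $\preceq_F$ be the identity, and let $\preceq_B$ be the least equivalence relating $q$ and $f$. There are no lifts, and Duplicator answers each step from the same source as Spoiler. Every infinite play is delayed or has the trace $\pi$. Again $f$ and $q$ are mediated equivalent, and the quotient accepts $a^\omega$.

It remains to consider an unfair trace in $\mathcal C_F$. The unfair traces of $\mathcal C_F$ form an $\omega$-regular set, so one of them is ultimately periodic. By (a) and (b), $\mathcal C_F$ contains a trace $\bigl((x_0,0,0)\ldots(x_{k-1},0,0)\bigr)^\omega$ with some $x_i=1$. Take two cycles $p_i\xtr ap_{i+1}$ and $r_i\xtr ar_{i+1}$, with indices modulo $k$. Let $r_0$ be initial and let $\alpha=\{p_i\mid x_i=1\}$. The identity together with the pairs $(p_i,r_i)$ is a forward simulation for $\mathcal C_F$. With the identity as $\preceq_B$, the extension has the transition $r_0\xtr ap_1$ and accepts $a^\omega$.
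\end{proof}

If a condition does not depend on tightness, the theorem leaves only the delayed condition. The bits $z_i$ are therefore essential for going beyond delayed simulation.

\section{Computing the Relations}\label{sec:compute}

Tightness refers to the simulation itself, and a greatest lenient simulation need not exist. To see this, take $f\xtr ax\xtr ax$ and $g\xtr ay\xtr ay$ with $\alpha=\{f,g\}$. Adding either $\{(f,y),(x,y)\}$ or $\{(g,x),(y,x)\}$ to the identity gives a lenient forward simulation. In a preorder containing both, Duplicator loses from $(f,y)$. We obtain a canonical choice by fixing the arenas first.
\begin{enumerate}
\item Compute the fair simulation preorder $\sqsubseteq_F$.
\item Let $\preceq_F$ be Duplicator's winning region in the forward game over $\sqsubseteq_F$.
\item Consider the backward game parametrised by $\preceq_F$ over the arena $\{(p,r)\mid p=\iota\Rightarrow r=\iota\}$. Let $\sqsubseteq_B$ be the set of positions from which Duplicator can avoid getting stuck.
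\item Let $\preceq_B$ be her winning region in the backward game over $\sqsubseteq_B$.
\item Compute $\preceq_M$ from its definition.
\end{enumerate}

\begin{theorem}\label{thm:compute}
The procedure runs in polynomial time, and $\preceq_F$ and $\preceq_B$ are lenient simulations. The relation $\preceq_F$ lies between delayed and fair simulation. The relation $\preceq_B$ contains every position of the game in Step~3 from which Duplicator can force delayed plays.
\end{theorem}

\begin{proof}
Steps 1 and 3 solve parity games of polynomial size with at most three priorities. Their results are preorders by the composition of strategies in the proof of Lemma~\ref{lem:compose}. Lemmas~\ref{lem:strategy} and~\ref{lem:compose} then apply to Steps 2 and 4, and Step 5 is clearly polynomial.

A strategy that forces delayed plays visits only positions from which delayed plays can be forced. These lie in $\sqsubseteq_F$ or $\sqsubseteq_B$, respectively. The strategy thus also wins in Step 2 or 4.
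\end{proof}

\subsection{Reduction Power}

\begin{example}[the forward relaxation]\label{ex:forward}
For $k\geq2$, let $\A_k$ have the states $q_0,\dots,q_{k-1},x,y,z$. The initial state is $q_0$, and the accepting states are $x$ and all $q_i$. With indices modulo $k$, the transitions are
\begin{gather*}
q_i\xtr aq_{i+1},\qquad q_i\xtr by,\qquad q_0\xtr bx,\qquad x\xtr bz,\\
z\xtr bz,\qquad y\xtr by,\qquad z\xtr cq_0,\qquad y\xtr cq_0,\qquad y\xtr dq_0.
\end{gather*}
Let $S$ consist of the identity, all pairs $(q_i,q_j)$, and the pairs $(x,y)$ and $(z,y)$. Duplicator stays in $S$ by copying on the diagonal and by answering $b$ with a move to $y$ elsewhere. The only obligation not met at once arises at $(x,y)$. The play then reaches $(q_0,q_0)$ or stays at $(z,y)$ forever. The latter position is not tight, even for fair simulation, since only $y$ reads $d$. So $S$ is a lenient forward simulation contained in the computed $\preceq_F$. The mediated quotient has at most four states.

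Now let $i\neq j$. On $a^{k-i}b^\omega$, the run from $q_i$ through $x$ raises an obligation that no run from $q_j$ meets. No relation that requires all obligations to be met can therefore relate $q_i$ to $q_j$. This includes delayed simulation and its multipebble and fixed-word versions.

The mediated preorder of \cite{Hol10} does not relate them either. The word $a^j$ leads from $q_0$ only to $q_j$, so the mediator would have to be $q_j$, which does not directly simulate $q_i$. All these quotients have at least $k$ states.\qed
\end{example}

\begin{example}[the backward relaxation]\label{ex:backward}
Reverse all transitions of $\A_k$ and add a new nonaccepting initial state $\iota$ with $\iota\xtr eq_i$ for all $i$. Among $q_0,\dots,q_{k-1}$, only $q_i$ accepts $a^idba^\omega$. So no forward simulation relates two of them.

Let $\preceq_F$ be the identity. The backward game is then the forward game of $\A_k$, with additional steps to $(\iota,\iota)$. Hence $S\cup\{(\iota,\iota)\}$ is a lenient backward simulation, and the mediated quotient has five states.

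For the preorder of \cite{Hol10}, a mediator for $q_i\preceq_Mq_j$ must forward simulate $q_i$, so it equals $q_i$. But for $i\neq j$, the state $q_i$ does not directly backward simulate $q_j$, by Example~\ref{ex:forward}. That quotient has at least $k$ states.\qed
\end{example}

\section{Conclusion and Future Work}\label{sec:conclusion}

We have shown that mediated quotienting of alternating B\"uchi automata remains correct when both simulations are lenient. This answers the question of \cite{Hol10}. Delayed simulation can be used in both directions once lifts are added. Fair simulation can be used as long as no play with an unmet obligation becomes tight forever, and no admissible condition permits more.

The optimality result concerns the winning conditions of the two games. It does not say that the computed equivalence is the coarsest one that preserves the language of a given automaton. We have also shown only that lifts cannot be omitted, not that they are the least restrictive repair. It remains open how to choose $\preceq_F$ so that the mediated quotient is smallest, and whether the result extends to parity acceptance. We have not evaluated the relations experimentally.

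\end{document}
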